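\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Steady rotating flows]
{A Liouville theorem for steady rotating Navier--Stokes flows periodic in one direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional stationary Navier--Stokes equations with Coriolis force. We prove that a bounded entire solution is constant if its velocity and pressure are periodic in one direction that is not parallel to the axis of rotation. The velocity and the period may be arbitrarily large, the rotation may be arbitrarily slow, and no further symmetry, decay or integrability is assumed. Slow power growth of the velocity is also allowed. The proof gives an interior gradient estimate with the optimal rate.
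\end{abstract}

\maketitle

\section{Introduction}

A steady viscous incompressible flow, observed in a rotating frame, obeys the Navier--Stokes--Coriolis equations
\begin{equation}\label{NSC}
\left\{
\begin{aligned}
&-\Delta u+u\cdot\nabla u+f\times u+\nabla p=0,\\
&\dv u=0.
\end{aligned}
\right.
\end{equation}
Here $u:\R^3\to\R^3$ is the velocity, $p$ is the pressure, and the constant vector $f$ is twice the angular velocity of the frame. The viscosity has been normalized to one.

For $f=0$ these are the usual Navier--Stokes equations. In the plane, Koch, Nadirashvili, Seregin and \v Sver\'ak \cite{KNSS} proved that bounded entire solutions are constant, and Bildhauer, Fuchs and Zhang \cite{BFZ} allowed growth of any order less than $1/3$. Both results depend on the scalar vorticity equation. In three dimensions the Liouville problem for bounded steady solutions was singled out as open in \cite{KNSS}.

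Even for flows that are periodic in one direction, the available theorems need additional hypotheses. Carrillo, Pan, Zhang and Zhao \cite{CPZZ} treated axisymmetric solutions with finite Dirichlet integral. Bang, Gui, Wang and Xie \cite{BGWX} showed that a bounded solution of period one is constant in each of the following cases: its swirl or its radial component is axisymmetric; its radial component is $o(1/r)$; or $\|u\|_{L^\infty}<2\pi$. For $f\ne0$, the effect of rotation on the solvability of the forced stationary problem was studied by Konieczny and Yoneda \cite{KY}. We know of no Liouville theorem, with or without rotation, that covers all bounded flows having a single prescribed period.

We use the following notion of solution.

\begin{defn}
A \emph{solution} of \eqref{NSC} in an open set is a pair $(u,p)$, with $u$ locally bounded and $p$ a distribution, that satisfies \eqref{NSC} in the sense of distributions, the convective term being read as $\dv(u\otimes u)$. It is \emph{$h$-periodic}, for a vector $h\ne0$, if both $u$ and $p$ are invariant under translation by $h$.
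\end{defn}

Such solutions are smooth, by the interior regularity theory of the Stokes system. Our first result solves the periodic Liouville problem for rotating fluids for every direction of periodicity other than the axis of rotation.

\begin{thm}\label{thm1}
There is an absolute constant $\alpha>0$ with the following property. Let $f\times h\neq0$, and let $(u,p)$ be an $h$-periodic solution of \eqref{NSC} in $\R^3$ with
\[
\sup_{X\in\R^3}\,(1+|X|)^{-\alpha}|u(X)|<\infty .
\]
Then $u$ is a constant vector in the plane spanned by $f$ and $h$. In particular, this holds for every bounded $h$-periodic solution.
\end{thm}

\begin{rem}
Every constant $u$ in that plane does occur, with $p=-(f\times u)\cdot X$. We do not settle the case $f\times h=0$, which includes the non-rotating problem of \cite{BGWX}. In that case the average of the Coriolis force over a period is a gradient, and our argument does not apply.
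\end{rem}

After a rotation and a dilation, we may and shall assume that
\begin{equation}\label{normal}
h=e_3,\qquad f=(\Omega,0,\Omega'),\qquad \Omega>0 .
\end{equation}
We write $X=(x,y,z)$ and $\T=\R/\mathbb Z$, and regard periodic solutions as defined on subsets of $\R^2\times\T$.

\begin{rem}
Periodicity of $p$ means that no pressure drop is imposed along $h$. If only $u$ is assumed bounded and periodic, then $p-gz$ is periodic for some constant $g$. Averaging the third equation of \eqref{NSC} shows that the mean value of $u_2$ over large cylinders about the $z$-axis tends to $-g/\Omega$. So the hypothesis on $p$ is equivalent to the vanishing of this limit.
\end{rem}

\begin{rem}
For solutions independent of $z$, with $\Omega'=0$, the fields $u'=(u_1,u_2)$ and $\theta=u_3$ satisfy
\[
-\Delta u'+u'\cdot\nabla u'+\nabla p=\Omega\theta e_2,\qquad
-\Delta\theta+u'\cdot\nabla\theta+\Omega u_2=0 .
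\]
This is the planar stably stratified Boussinesq system with Prandtl number one; see \cite{Ve} for this classical analogy. Theorem \ref{thm1} therefore also gives a Liouville theorem for that system, whose vorticity obeys no maximum principle. The sign of the stratification matters. If $\Omega=1$ and the term $\Omega u_2$ is replaced by its negative, then $u'=(0,\sin x)$, $\theta=\sin x$ is a bounded solution.
\end{rem}

Our second result is a local and quantitative form of the first.

\begin{thm}\label{thm2}
Assume \eqref{normal}. There are an absolute constant $k$ and a constant $C_0=C_0(f)$ such that the following holds for all $H\ge1$. If $(u,p)$ solves \eqref{NSC} in $(-H^3,H^3)\times(-H,H)\times\T$ and $|u|\le M$ there, then
\begin{equation}\label{grad}
\sup_{z\in\T}|\nabla u(0,0,z)|\le \frac{C_0(1+M)^k}{H}.
\end{equation}
Consequently, every bounded solution in $\{x^2+y^2>a^2\}\times\T$ satisfies
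\begin{equation}\label{ext}
|\nabla u(x,y,z)|=O\big((|x|^{1/3}+|y|)^{-1}\big)\qquad\text{as }|x|+|y|\to\infty .
\end{equation}
\end{thm}

\begin{rem}
The shear flow $u=(y/H,0,0)$, $p=-\Omega'y^2/(2H)$ shows that the rate $H^{-1}$ in \eqref{grad} is optimal. It also shows that Theorem \ref{thm1} fails for linear growth. We have not tried to optimize $\alpha$ or $k$.
\end{rem}

The proof rests on the fact that the Coriolis force bounds the component $u_2$ itself by $\nabla u$. This leads to a Caccioppoli inequality on rectangles of size $R^3\times R$. On such rectangles the $z$-average of $u_1+iu_3$ is close to a solution of the linear equation $\Omega\partial_xZ=i\partial_y^3Z$, even when the oscillation of $u$ is not small. This equation and its scaling are those of the shear layers of Stewartson \cite{St} and of Moore and Saffman \cite{MS}.

We transfer the regularity of the linear equation to $u$ by the large-scale regularity method of Avellaneda and Lin \cite{AL}, in the form with summable errors due to Armstrong and Smart \cite{AS}. Higaki and Prange \cite{HP} applied large-scale regularity to steady Navier--Stokes flows over rough walls.

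\section{Preliminaries}

Below, all solutions satisfy $|u|\le M$ in their domain, where $M\ge2$. The letter $C$ denotes a positive quantity bounded by $C_0M^k$, where $C_0$ depends only on $f$ and $k$ is absolute. Both $C_0$ and $k$ may change at each occurrence. The phrase ``$R$ is large'' means that $R\ge C$ for a suitable quantity of this kind.

For a parameter $0<\lambda\le\frac12$ we set
\[
Q_R=(-\lambda R^3,\lambda R^3)\times(-R,R),\qquad
\|g\|_R=\Big(\frac1{|Q_R|}\int_{Q_R\times\T}|g|^2\Big)^{1/2},\qquad
\delta(R)=\|\nabla u\|_R .
\]
Thus $\|g\|_r\le(R/r)^2\|g\|_R$ for $r\le R$. The parameter $\lambda$ will be fixed in Lemma \ref{lem:first}, and until then $C$ does not depend on it.

We write $\ov g=\int_\T g\,dz$ and $\tilde g=g-\ov g$, and we put $U=\ov u$. A prime on a vector or on a differential operator refers to the first two coordinates.

We use the following interior estimate for the Stokes system, in which the pressure does not appear.

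\begin{lem}[\cite{ST}]\label{lem:stokes}
Let $1<q<\infty$, and let $B'\Subset B$ be concentric balls in $\R^3$. If $-\Delta w+\nabla\pi=g+\dv F$ and $\dv w=0$ in $B$, then
\[
\|\nabla w\|_{L^q(B')}\le c(q,B',B)\big(\|w\|_{L^q(B)}+\|F\|_{L^q(B)}+\|g\|_{L^q(B)}\big).
\]
\end{lem}

The term $g$ is reduced to divergence form by means of its Newtonian potential. For \eqref{NSC} we obtain the following consequence.

\begin{lem}\label{lem:local}
If $(u,p)$ solves \eqref{NSC} in a ball $B_1\subset\R^3$ of radius one, then
\[
\|\nabla u\|_{L^\infty(B_{1/2})}+\|\nabla^2u\|_{L^2(B_{1/2})}\le C\min\big\{1,\|\nabla u\|_{L^2(B_1)}\big\}.
\]
\end{lem}

\begin{proof}
Lemma \ref{lem:stokes} applied to $u$ gives $\|\nabla u\|_{L^2(B_{7/8})}\le C$. A derivative $w=\partial_ju$ solves the Stokes system with $F=-u\otimes w-w\otimes u$ and $g=-f\times w$, so that $|F|+|g|\le C|w|$. Taking $q=2$, we bound $w$ in $H^1(B_{3/4})$, and hence in $L^6(B_{3/4})$, by $C\|w\|_{L^2(B_{7/8})}$. Taking $q=6$, we get the same bound in $W^{1,6}(B_{1/2})\subset L^\infty(B_{1/2})$.
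\end{proof}

Finally, we need an interior estimate for the operator
\[
P=\Omega\,\partial_\xi-i\,\partial_s^3
\]
acting on complex functions of $(\xi,s)\in\R^2$.

\begin{lem}\label{lem:hypo}
There is an absolute integer $m$ such that every smooth function $Y$ satisfies
\[
\|Y\|_{C^2(Q_{1/16})}\le c(\Omega)\,\lambda^{-8}\big(\|Y\|_{L^2(Q_{1/8})}+\|PY\|_{C^m(Q_{1/8})}\big).
\]
\end{lem}

\begin{proof}
The symbol $i\kappa_1-\kappa_2^3$ of $P_1=\partial_\xi-i\partial_s^3$ vanishes only at the origin. So $P_1$ is semi-elliptic, and therefore hypoelliptic \cite[Section 11.1]{Ho}. Let $S=(-1,1)^2$. By the closed graph theorem, the Fr\'echet space $\{Y\in L^2(S):P_1Y\in C^\infty(S)\}$ embeds continuously in $C^\infty(S)$. Hence there are $m$ and $c$ with
\[
\sum_{j\le2}|\nabla^jY(0)|\le c\big(\|Y\|_{L^2(S)}+\|P_1Y\|_{C^m(S)}\big).
\]
Apply this to $Y(\xi_0+\Omega r^3\xi,\,s_0+rs)$, where $(\xi_0,s_0)\in Q_{1/16}$ and $r=\lambda/(16+16\Omega)$.
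\end{proof}

\section{Proof of Theorem \ref{thm1}}

\subsection{The averaged equations}

Let $(u,p)$ be a solution on the product of a rectangle with $\T$. By \eqref{normal},
\[
f\times u=(-\Omega'u_2,\ \Omega'u_1-\Omega u_3,\ \Omega u_2).
\]
Since $\dv'U'=0$, there is a function $\psi$ with $U_1=\partial_y\psi$ and $U_2=-\partial_x\psi$. Given a constant vector $c=(c_1,0,c_3)$ with $|c|\le M$, put
\[
v=u-c,\qquad V=\ov v,\qquad \Pi=\ov p+\Omega'\psi-\Omega c_3y .
\]
We average \eqref{NSC} in $z$ and use $\ov{\partial_zp}=0$. This gives
\begin{equation}\label{avg}
\partial_x\Pi=G_1,\qquad \partial_y\Pi-\Omega V_3=G_2,\qquad \Omega U_2=G_3,
\end{equation}
where
\begin{equation}\label{GF}
G_j=\Delta'U_j-\ov{u\cdot\nabla u_j}=\partial_xF_{j1}+\partial_yF_{j2},
\qquad F_{jl}=\partial_lU_j-\ov{u_lv_j}.
\end{equation}
The last equation in \eqref{avg} shows that $u_2$ is as small as a derivative.

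\begin{lem}\label{lem:u2}
Let $R\ge1/\lambda$, and let $(u,p)$ be a solution in $Q_{3R/2}\times\T$. Then
\[
\|G\|_R+\|\tilde u\|_R+\|u_2\|_R+\|\tilde p\|_R\le C\delta(3R/2).
\]
\end{lem}

\begin{proof}
The unit neighborhood of $Q_R$ lies in $Q_{3R/2}$. Summing Lemma \ref{lem:local} over a covering of bounded overlap, we get $\|\nabla^2u\|_R\le C\delta(3R/2)$. The first formula in \eqref{GF} then bounds $G$. Poincar\'e's inequality in $z$ bounds $\tilde u$, and so $u_2=G_3/\Omega+\tilde u_2$ is bounded as claimed. Lastly,
\[
\partial_zp=\Delta u_3-u\cdot\nabla u_3-\Omega u_2,
\]
and Poincar\'e's inequality bounds $\tilde p$.
\end{proof}

\subsection{A Caccioppoli inequality}

\begin{lem}\label{lem:cacc}
Let $R\ge1/\lambda$, and let $(u,p)$ be a solution in $Q_{3R}\times\T$. Put $\delta=\delta(3R)$ and $e=\|u-c\|_{2R}$, where $c=(c_1,0,c_3)$ and $|c|\le M$. Then
\begin{equation}\label{cacc}
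\delta(R)^2\le C\Big(\frac{e^2}{\lambda R^2}+\frac{e\delta}{R}+\frac{\delta^2}{R}+\lambda e\delta^2\Big).
\end{equation}
\end{lem}

\begin{proof}
Write $L=\lambda R^3$, so that $R^2\le L\le R^3$, and abbreviate $\|\cdot\|_{2R}$ to $\|\cdot\|$. We have $|v|\le2M$ and $e\le 2M$. By Lemma \ref{lem:u2}, \eqref{avg} and \eqref{GF},
\begin{equation}\label{sizes}
\|u_2\|+\|\tilde p\|+\|F_{j2}\|+\|\partial_x\Pi\|\le C\delta,\qquad
\|F_{j1}\|+\|\partial_y\Pi\|\le C(e+\delta).
\end{equation}

We first show that, after adding a constant to $\Pi$,
\begin{equation}\label{Pi}
\|\Pi\|\le C\big(Re+R\delta+LR^{-1}e\delta\big).
\end{equation}
Choose $\chi\in C_c^\infty(-2R,2R)$ with $\int\chi=1$ and $|\chi^{(j)}|\le CR^{-1-j}$ for $j\le2$. Poincar\'e's inequality in $y$ gives
\[
\Big\|\Pi-\int\Pi\chi\,dy\Big\|\le CR(e+\delta).
\]
By the first equation in \eqref{avg},
\[
\frac{d}{dx}\int(\Pi-F_{11})\chi\,dy=\int V_1\,\partial_y^2\chi\,dy+\int\ov{u_2v_1}\,\partial_y\chi\,dy .
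\]
By the Cauchy--Schwarz inequality, the norm of the right side in $L^1(-8L,8L)$ is at most $CL(R^{-2}e+R^{-1}e\delta)$. This bounds the oscillation of $\int(\Pi-F_{11})\chi\,dy$. Since $\|\int F_{11}\chi\,dy\|\le C(e+\delta)$, we obtain \eqref{Pi}.

Next we multiply \eqref{NSC} by $v$. As $(f\times u)\cdot v=(\Omega'c_1-\Omega c_3)u_2$, we find
\[
|\nabla u|^2=\dv\big(\tfrac12\nabla|v|^2-\tfrac12|v|^2u-pv\big)-(\Omega'c_1-\Omega c_3)u_2 .
\]
Moreover $V'\cdot\nabla'\psi=c_1U_2$, and hence
\[
\dv'(\Pi V')=\dv'(\ov p\,V')+(\Omega'c_1-\Omega c_3)U_2 .
\]
Averaging in $z$ therefore yields
\begin{equation}\label{energy}
\ov{|\nabla u|^2}=\dv'\Big(\tfrac12\nabla'\ov{|v|^2}-\ov{\tilde p\,\tilde v'}-\tfrac12\ov{|v|^2u'}-\Pi V'\Big).
\end{equation}

Take $0\le\eta\in C_c^\infty(Q_{2R})$ with $\eta=1$ on $Q_R$ and $|\partial_x^j\partial_y^l\eta|\le CL^{-j}R^{-l}$ for $j+l\le2$. Let $\langle\cdot\rangle$ denote the mean value over $Q_{2R}$. Testing \eqref{energy} with $\eta$, we get
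\begin{align*}
\tfrac1{16}\delta(R)^2\le{}&\big\langle\big(\ov{\tilde p\,\tilde v'}-\tfrac12\nabla'\ov{|v|^2}\big)\cdot\nabla'\eta\big\rangle
+\tfrac12\big\langle\ov{|v|^2u'}\cdot\nabla'\eta\big\rangle
+\langle\Pi V_1\partial_x\eta\rangle+\langle\Pi U_2\partial_y\eta\rangle\\
={}&I_1+I_2+I_3+I_4 .
\end{align*}
From \eqref{sizes} and \eqref{Pi} we obtain
\[
|I_1|\le C\frac{e\delta}R,\qquad
|I_2|\le C\Big(\frac{e^2}{L}+\frac{e\delta}R\Big),\qquad
|I_3|\le C\frac{e\|\Pi\|}{L}\le C\Big(\frac{e^2}{\lambda R^2}+\frac{e\delta}R\Big).
\]
In $I_4$ we substitute $\Omega U_2=\partial_xF_{31}+\partial_yF_{32}$ and integrate by parts. This gives
\[
|I_4|\le C(e+\delta)\Big(\frac\delta R+\frac{\|\Pi\|}{LR}\Big)+C\delta\Big(\frac{e+\delta}R+\frac{\|\Pi\|}{R^2}\Big).
\]
By \eqref{Pi},
\[
\frac{\|\Pi\|}{LR}\le C\,\frac{e+\delta}{R^2},\qquad
\frac{\|\Pi\|}{R^2}\le C\Big(\frac{e+\delta}R+\lambda e\delta\Big).
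\]
So $I_4$ is also bounded by the right side of \eqref{cacc}.
\end{proof}

The last term in \eqref{cacc} has the same order as the left side, and $e$ need not be small. The parameter $\lambda$ was introduced in order to absorb this term. We do so by a covering argument of the kind used by Simon \cite{Si}.

\begin{lem}\label{lem:first}
One can fix $\lambda$, with $1/\lambda\le C$, so that every solution in $Q_{2R}\times\T$ with $R\ge1/\lambda$ satisfies
\[
\delta(R)\le C/R .
\]
\end{lem}

\begin{proof}
For a translate $Q=X'+Q_r$, let $D(Q)$ be $r$ times the root mean square of $\nabla u$ over $Q\times\T$. Call $Q$ \emph{admissible} if $r\ge1/\lambda$ and $X'+Q_{2r}\subset Q_{2R}$. By Lemma \ref{lem:local}, admissible rectangles satisfy $D(Q)\le Cr$. So the supremum $S$ of $D$ over all admissible rectangles is finite.

We use \eqref{cacc} with $c=0$, together with $e\le M$ and Young's inequality. For $r\ge1/\lambda$ and $X'+Q_{3r}\subset Q_{2R}$, this gives
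\begin{equation}\label{absorb}
D(X'+Q_r)^2\le C_1\big(\lambda^{-1}+\lambda\,D(X'+Q_{3r})^2\big),
\end{equation}
where $1\le C_1\le C$ and $C_1$ is independent of $\lambda$.

Let $Q=X'+Q_r$ be admissible. If $r\le10/\lambda$, then $D(Q)\le C/\lambda$. Otherwise we tile $Q$ by $10^4$ rectangles $X_j'+Q_{r/10}$. Then
\[
D(Q)\le10\max_jD(X_j'+Q_{r/10}),
\]
and each $X_j'+Q_{3r/10}$ is admissible. By \eqref{absorb}, the two cases together give
\[
S^2\le C\lambda^{-2}+100\,C_1\lambda S^2 .
\]
With $\lambda=1/(200C_1)$ we get $S\le C$. Since $Q_R$ is admissible, the lemma follows.
\end{proof}

From now on $\lambda$ is fixed, and powers of $1/\lambda$ are included in $C$. Put $W=U_1+iU_3$ and
\[
E_0(R)=\frac1R\min_{a\in\C}\|W-a\|_R,\qquad
E_1(R)=\frac1R\min_{a,b\in\C}\|W-a-by\|_R .
\]

Suppose that the solution is defined in $Q_{6R}\times\T$. In \eqref{cacc}, let $c$ be the mean of $(u_1,0,u_3)$ over $Q_{2R}\times\T$. Then $e\le2RE_0(2R)+C\delta$ by Lemma \ref{lem:u2}, and $e\delta^2\le Ce\delta/R$ by Lemma \ref{lem:first}. Hence
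\[
\delta(R)^2\le C\big(E_0(2R)^2+E_0(2R)\,\delta+\delta^2/R\big).
\]
For large $R$, Young's inequality now gives
\begin{equation}\label{cacc2}
\delta(R)\le\tfrac12\delta(3R)+CE_0(2R).
\end{equation}

\subsection{Approximation by shear flows}

The next lemma is the main step. It shows that, on large rectangles, the convective terms contribute only an error that is summable over the scales.

\begin{lem}\label{lem:decay}
There are an absolute constant $\gamma>0$ and a number $\tau\in(0,\frac1{16}]$, with $1/\tau\le C$, such that for large $R$ every solution in $Q_{2R}\times\T$ satisfies
\[
E_1(\tau R)\le\tfrac12E_1(R)+CR^{-\gamma}\delta(R).
\]
\end{lem}

\begin{proof}
Let $d=R\delta(R)$. We may assume that $d>0$, and $d\le C$ by Lemma \ref{lem:first}. Let $c$ be the mean of $(u_1,0,u_3)$ over $Q_{R/2}\times\T$. The change of variables $\xi=x/R^3$, $s=y/R$ maps $Q_{rR}$ onto $Q_r$. We regard
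\begin{gather*}
Z=\frac{V_1+iV_3}{d},\qquad n=\frac{R^2U_2}{d},\qquad N=\frac Rd\,\ov{u_2(v_1+iv_3)},\\
A=\frac{F_{11}+iF_{31}}{d},\qquad B=\frac{G_2}{d}
\end{gather*}
as functions of $(\xi,s)$. In this proof $\|\cdot\|$ denotes the norm of $L^2(Q_{1/2})$. Lemma \ref{lem:u2} gives
\begin{equation}\label{resc}
\|\partial_sZ\|+\|N\|+R^{-1}\|n\|+R\|B\|\le C,\qquad \|A\|\le C(1+\|Z\|).
\end{equation}

By \eqref{avg} and incompressibility,
\[
\Omega\partial_xV_1=-\partial_yG_3,\qquad \Omega\partial_xV_3=\partial_yG_1-\partial_xG_2 .
\]
By \eqref{GF},
\[
G_1+iG_3=dR^{-3}\partial_\xi A+dR^{-2}\partial_s(\partial_sZ-N).
\]
Combining these relations with $\Omega U_2=G_3$, we obtain
\begin{align}
\partial_\xi\big(\Omega Z-iR^{-1}\partial_sA+iB\big)&=i\,\partial_s^2(\partial_sZ-N),\label{eqZ}\\
\Omega n&=\operatorname{Im}\big(R^{-1}\partial_\xi A+\partial_s(\partial_sZ-N)\big).\label{eqn}
\end{align}
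Fix $0\le\zeta\in C_c^\infty(-\frac12,\frac12)$ with $\int\zeta=1$.

\smallskip
\emph{Step 1: $Z$ is bounded.}
Let $Z_0(\xi)=\int Z\zeta\,ds$. Then $\|Z-Z_0\|\le C$ by \eqref{resc}. Integrating \eqref{eqZ} against $\zeta(s)$, we find a function $r_0(\xi)$ such that
\[
\|\partial_\xi(Z_0+r_0)\|\le C,\qquad \|r_0\|\le C(1+\|Z\|)/R .
\]
So the distance from $Z$ to the constants is at most $C+C\|Z\|/R$. This distance equals $\|Z\|$, because $Z$ has mean zero on $Q_{1/2}$. For large $R$ we conclude, using also \eqref{resc} and \eqref{eqn}, that
\begin{equation}\label{bounded}
\|Z\|+\|A\|+\|n\|_{H^{-1}(Q_{1/2})}\le C .
\end{equation}

\smallskip
\emph{Step 2: $Z$ is close to its mollification.}
For $0<\varepsilon\le\lambda/8$ put
\[
\zeta_\varepsilon(\xi,s)=\varepsilon^{-4}\zeta(\xi/\varepsilon^3)\,\zeta(s/\varepsilon),\qquad Z^\varepsilon=Z*\zeta_\varepsilon .
\]
We claim that
\begin{equation}\label{moll}
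\|Z-Z^\varepsilon\|_{L^2(Q_{1/4})}\le C\Big(\varepsilon+\frac1{\varepsilon R}\Big),\qquad
\|Z^\varepsilon\|_{H^1(Q_{1/4})}\le C\varepsilon^{-3}.
\end{equation}
The second bound follows from \eqref{bounded}. For the first, let $Z_1$ be the mollification of $Z$ in $s$ alone, and take $L^2$ norms on $\{|\xi|<\lambda/8,\ |s|<1/4\}$. By \eqref{resc}, $Z-Z_1$ has norm at most $C\varepsilon$. Mollifying \eqref{eqZ} in $s$, we find a function $r_1$ of norm at most $C/(\varepsilon R)$ such that $\partial_\xi(Z_1+r_1)$ has norm at most $C\varepsilon^{-2}$. Thus mollification in $\xi$ at scale $\varepsilon^3$ changes $Z_1+r_1$ by at most $C\varepsilon$ in $L^2(Q_{1/4})$, and it changes $r_1$ by at most $C/(\varepsilon R)$. This proves \eqref{moll}.

\smallskip
\emph{Step 3: $N$ is small in a weak norm.}
We decompose
\[
N=d\,\frac nR\,(Z-Z^\varepsilon)+d\,\frac nR\,Z^\varepsilon+\frac Rd\,\ov{\tilde u_2(\tilde u_1+i\tilde u_3)},
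\]
and test with $\varphi\in C_c^\infty(Q_{1/4})$. For the first term we use the bound on $n/R$ in $L^2$. For the second we use the bound on $n$ in $H^{-1}$. By Lemma \ref{lem:u2}, the $L^1$ norm of the third is at most $CR\delta(R)^2/d=Cd/R$. In view of \eqref{moll} and $d\le C$, we get
\[
\Big|\int N\varphi\Big|\le C\Big(\varepsilon+\frac1{\varepsilon^3R}\Big)\|\varphi\|_{C^1}.
\]
For $\varepsilon=R^{-1/4}$ the right side is at most $CR^{-1/4}\|\varphi\|_{C^1}$. Now \eqref{eqZ} says that
\[
PZ=-i\partial_s^2N+iR^{-1}\partial_\xi\partial_sA-i\partial_\xi B,
\]
and therefore
\begin{equation}\label{weak}
\Big|\int(PZ)\,\varphi\Big|\le CR^{-1/4}\|\varphi\|_{C^3}\qquad\text{for all }\varphi\in C_c^\infty(Q_{1/4}).
\end{equation}

\smallskip
\emph{Step 4: conclusion.}
Let $m$ be as in Lemma \ref{lem:hypo}. We set $\gamma=1/(12m+56)$ and now take $\varepsilon=R^{-\gamma}$. Since $\|\zeta_\varepsilon\|_{C^{m+3}}\le C\varepsilon^{-3m-13}$ and $R^{-1/4}=\varepsilon^{3m+14}$, the estimates \eqref{weak} and \eqref{moll} give, for large $R$,
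\[
\|PZ^\varepsilon\|_{C^m(Q_{1/8})}+\|Z-Z^\varepsilon\|_{L^2(Q_{1/4})}\le C\varepsilon .
\]
Choose an affine function $\ell(s)$ with $\|Z-\ell\|\le CRE_1(R)/d$. As $P\ell=0$, Lemma \ref{lem:hypo} yields
\[
\|Z^\varepsilon-\ell\|_{C^2(Q_{1/16})}\le C\big(RE_1(R)/d+\varepsilon\big).
\]
Let $\tau\le\frac1{16}$. On $Q_\tau$ we have $|\xi|\le\tau^3$ and $|s|\le\tau$. So Taylor's formula provides an affine function $\ell_1(s)$ with
\[
\|Z-\ell_1\|_\tau\le C\tau^2\big(RE_1(R)/d+\varepsilon\big)+C\tau^{-2}\varepsilon .
\]
Multiplying by $d/(\tau R)$, we arrive at
\[
E_1(\tau R)\le C_2\tau E_1(R)+C\tau^{-3}R^{-\gamma}\delta(R),
\]
where $8\le C_2\le C$ and the constants do not depend on $\tau$. It remains to take $\tau=1/(2C_2)$.
\end{proof}

\subsection{Iteration over the scales}

\begin{lem}\label{lem:lip}
For large $H$, every solution in $Q_{2H}\times\T$ satisfies
\[
\|\nabla u\|_{L^2((-1,1)^2\times\T)}\le C/H .
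\]
\end{lem}

\begin{proof}
Let $\rho\ge1/\lambda$ be large enough for \eqref{cacc2} and Lemma \ref{lem:decay} to hold for all $R\ge\rho$. We shall enlarge $\rho$ once more at the end, and until then the constants do not depend on it. For $H\ge\rho$ put
\[
K=\max_{\rho\le R\le H}\delta(R),\qquad \Theta=H^{-1}+\rho^{-\gamma}K .
\]
Let $R_j=\tau^jH$, and let $J$ be the last index with $R_J\ge\rho$. Since $E_1(H)\le M/H$, summation of Lemma \ref{lem:decay} gives
\[
\sum_{j=0}^JE_1(R_j)\le2E_1(H)+CK\sum_{j=0}^JR_j^{-\gamma}\le C\Theta .
\]

Let $a_j+b_jy$ be the minimizer in the definition of $E_1(R_j)$. The functions $1$ and $y$ are orthogonal on every $Q_R$, and $\|y\|_R=R/\sqrt3$. Hence
\[
|b_0|\le C/H,\qquad |b_{j+1}-b_j|\le C\big(E_1(R_j)+E_1(R_{j+1})\big).
\]
It follows that $E_0(R_j)\le E_1(R_j)+|b_j|\le C\Theta$ for $j\le J$. Every $R\in[\rho,H]$ lies in an interval $(\tau R_j,R_j]$ with $j\le J$, and so
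\[
E_0(R)\le\tau^{-3}E_0(R_j)\le C\Theta .
\]

If $\rho\le R\le H/3$, then \eqref{cacc2} gives $\delta(R)\le K/2+C\Theta$. For the remaining $R\in[\rho,H]$, Lemma \ref{lem:first} gives $\delta(R)\le C/H$. Therefore
\[
K\le\tfrac12K+C_3\big(H^{-1}+\rho^{-\gamma}K\big)
\]
with $C_3\le C$. We now fix $\rho$ so that $C_3\rho^{-\gamma}\le\frac14$. As $\gamma$ is absolute, this is possible with $\rho\le C$. Then $\delta(\rho)\le K\le C/H$. The lemma follows, because $(-1,1)^2\subset Q_\rho$ and $|Q_\rho|\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We assume \eqref{normal}. By our convention on constants, Lemma \ref{lem:lip} provides $C_0=C_0(f)$ and an absolute $k\ge1$ with the following property. If $M\ge2$, $H\ge C_0M^k$, and $|u|\le M$ on $(-8H^3,8H^3)\times(-2H,2H)\times\T$, then
\begin{equation}\label{final}
\|\nabla u\|_{L^2((-1,1)^2\times\T)}\le C_0M^k/H .
\end{equation}

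Let $\alpha=1/(6k)$. The growth hypothesis allows us to take $M=M_0H^{3\alpha}$, with $M_0\ge2$ independent of $H\ge1$. Then $M^k=M_0^kH^{1/2}$. So \eqref{final} applies for all sufficiently large $H$, and its right side tends to zero as $H\to\infty$. Thus $\nabla u=0$ on $(-1,1)^2\times\T$.

The hypotheses are invariant under translations, so $u$ is constant. The last equation in \eqref{avg} then gives $u_2=0$, which means that $u$ lies in the plane spanned by $f$ and $h$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume that $M\ge2$. The solution is defined in $Q_H\times\T$ and, after periodic extension, in each unit ball centered on the $z$-axis. Lemma \ref{lem:local} gives
\[
\sup_{z\in\T}|\nabla u(0,0,z)|\le C\min\big\{1,\|\nabla u\|_{L^2((-1,1)^2\times\T)}\big\}.
\]
If $H$ is large, Lemma \ref{lem:lip} with $H/2$ in place of $H$ bounds the right side by $C/H$. Otherwise $H\le C$, and the same bound follows from the first entry of the minimum. This proves \eqref{grad}.

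Now consider a bounded solution in $\{x^2+y^2>a^2\}\times\T$. Given $(x_0,y_0)$, put
\[
H=\tfrac12\max\{|x_0|^{1/3},|y_0|\}.
\]
If $H>\max\{1,a\}$, then the rectangle $\{|x-x_0|<H^3,\ |y-y_0|<H\}$ lies in $\{|x|>7H^3\}$ or in $\{|y|>H\}$. In either case it does not meet the disc of radius $a$. Applying \eqref{grad} on this rectangle gives \eqref{ext}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} S.~N. Armstrong and C.~K. Smart, \emph{Quantitative stochastic homogenization of convex integral functionals}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{49} (2016), 423--481.

\bibitem{AL} M. Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. \textbf{40} (1987), 803--847.

\bibitem{BGWX} J. Bang, C. Gui, Y. Wang and C. Xie, \emph{Liouville-type theorems for steady solutions to the Navier--Stokes system in a slab}, J. Fluid Mech. \textbf{1005} (2025), A6.

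\bibitem{BFZ} M. Bildhauer, M. Fuchs and G. Zhang, \emph{Liouville-type theorems for steady flows of degenerate power law fluids in the plane}, J. Math. Fluid Mech. \textbf{15} (2013), 583--616.

\bibitem{CPZZ} B. Carrillo, X. Pan, Q.~S. Zhang and N. Zhao, \emph{Decay and vanishing of some D-solutions of the Navier--Stokes equations}, Arch. Ration. Mech. Anal. \textbf{237} (2020), 1383--1419.

\bibitem{HP} M. Higaki and C. Prange, \emph{Regularity for the stationary Navier--Stokes equations over bumpy boundaries and a local wall law}, Calc. Var. Partial Differential Equations \textbf{59} (2020), Paper No. 131.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators II}, Springer, Berlin, 1983.

\bibitem{KNSS} G. Koch, N. Nadirashvili, G. Seregin and V. \v Sver\'ak, \emph{Liouville theorems for the Navier--Stokes equations and applications}, Acta Math. \textbf{203} (2009), 83--105.

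\bibitem{KY} P. Konieczny and T. Yoneda, \emph{On dispersive effect of the Coriolis force for the stationary Navier--Stokes equations}, J. Differential Equations \textbf{250} (2011), 3859--3873.

\bibitem{MS} D.~W. Moore and P.~G. Saffman, \emph{The structure of free vertical shear layers in a rotating fluid and the motion produced by a slowly rising body}, Philos. Trans. Roy. Soc. London Ser. A \textbf{264} (1969), 597--634.

\bibitem{Si} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations \textbf{5} (1997), 391--407.

\bibitem{St} K. Stewartson, \emph{On almost rigid rotations}, J. Fluid Mech. \textbf{3} (1957), 17--26.

\bibitem{ST} V. \v Sver\'ak and T.-P. Tsai, \emph{On the spatial decay of 3-D steady-state Navier--Stokes flows}, Comm. Partial Differential Equations \textbf{25} (2000), 2107--2117.

\bibitem{Ve} G. Veronis, \emph{The analogy between rotating and stratified fluids}, Annu. Rev. Fluid Mech. \textbf{2} (1970), 37--66.

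\end{thebibliography}

\end{document}
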